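\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Stability of Measure-Theoretic Reeb Graphs by Rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A measure-theoretic Reeb graph is the Reeb graph of a thickened domain whose thickness varies from point to point according to a probability measure. Wang, Ma, Sridharamurthy, and Wang proved that it is stable, in the interleaving distance, under changes of the function and of the measure. We give a simpler proof. Rescaling each fiber to unit size turns all the thickenings into one fixed product space, on which a change of measure is merely a change of function. The theorem then reduces to a one-line estimate in the supremum norm. The argument gives the same constants and treats Reeb graphs and Reeb spaces together.
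\end{abstract}

\section{Introduction}

A Reeb graph~\cite{Reeb} records how the connected components of the level sets of a function $f:X\to\R$ fit together. The same construction for $f:X\to\R^d$ is called a Reeb space~\cite{EHP}. To let a measure $\mu$ on $X$ influence these descriptors, Wang et al.~\cite{WMSW} replace $(X,f)$ by
\[
X_r=\{(x,t): |t|\le r(x)\},\qquad f_r(x,t)=f(x)+t,
\]
where $r$ is the distance to $\mu$ or the kernel distance to $\mu$. Their main theorems bound the interleaving distance between two such Reeb graphs by $\|f-g\|_\infty$ plus a distance between the measures.

The obstacle in their proof is that two measures give two different domains $X_r$ and $X_s$. In this paper, we remove the obstacle by substituting $t=r(x)u$ in the first domain and $t=s(x)u$ in the second. Both domains become $X\times[-1,1]^d$, and the functions become $f(x)+r(x)u$ and $g(x)+s(x)u$. These differ by at most $\|f-g\|_\infty+\|r-s\|_\infty$, so the classical stability of Reeb graphs finishes the proof. Our contributions are as follows.
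\begin{itemize}
\item We show that a local smoothing is the Reeb space of a function on a domain that does not depend on the smoothing factor (Lemma~\ref{lem:rescale}).
\item We deduce the stability results of~\cite{WMSW} for a measure on the domain, for all $d\ge1$ at once:
\begin{itemize}
\item stability of local smoothing (Lemma~\ref{lem:local}; Lemmas~18 and~28 there);
\item stability in the function and the measure (Theorems~\ref{thm:dtm} and~\ref{thm:kernel}; Theorems~19, 20, 29, and~30 there).
\end{itemize}
\item As a supplement, we remove the standing assumption that the smoothing factor is continuous, which can fail for a kernel that is only measurable (Appendix~\ref{app}).
\end{itemize}
The classical stability theorem takes a few lines to prove, and we include its proof. Beyond textbook topology, we quote only the standard properties of the distance to a measure (Theorem~\ref{thm:bcos}), which are an input to~\cite{WMSW} as well.

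\section{Related Work}

\paragraph{Local smoothing.}
The construction and the theorems we reprove are due to Wang et al.~\cite{WMSW}; our numbering and comparisons refer to the arXiv version. Their proof has four steps. First, with $f$ fixed, they map $X_r$ and $X_s$ into thickenings of each other by nearest-point projections. The resulting diagram does not commute, and they repair it with paths inside level sets. Second, they transfer the diagram to Reeb graphs, using the fact that smoothing commutes with the Reeb quotient. Third, they change $f$ to $g$ by classical stability. Fourth, they combine the bounds by the triangle inequality for the interleaving distance. After rescaling, only the third step is needed.

\paragraph{Reeb graphs and their stability.}
Smoothing, the interleaving distance, and classical stability come from de Silva, Munch, and Patel~\cite{dSMP}. Versions for Reeb spaces appear in~\cite{MW,WMSW}. Comparing Reeb graphs by realizing them on a common domain is an established strategy. It underlies the universal distance of Bauer, Landi, and M\'emoli~\cite{BLM}, who work with quotient maps having connected fibers. Bjerkevik, Blaser, and Salbu~\cite{BBS} apply it to thickened samples, by way of a deformation retraction. What we add is the observation that local smoothings have a common domain, given by fiberwise rescaling.

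\paragraph{Distances derived from measures.}
The distance to a measure is due to Chazal, Cohen-Steiner, and M\'erigot~\cite{CCM}, and Buchet et al.~\cite{BCOS} extended it to metric spaces. Phillips, Wang, and Zheng~\cite{PWZ} developed the kernel distance to a measure. The class of kernels used below is that of Sriperumbudur et al.~\cite{SGFSL}.

\section{Background on Reeb Spaces and Interleavings}

Fix $d\ge1$; Reeb graphs are the case $d=1$. We write $|\cdot|$ for the $\ell_\infty$ norm on $\R^d$ and set $I_\eps=[-\eps,\eps]^d$. We consider pairs $(Z,f)$, where $Z$ is a topological space and $f:Z\to\R^d$ is continuous. A map $\alpha:(Z,f)\to(Z',f')$ is \emph{function preserving} if it is continuous and $f'\circ\alpha=f$. An \emph{isomorphism} is a function preserving homeomorphism.

\begin{definition}[Reeb space]
The \emph{Reeb space} $R(Z,f)$ is the quotient of $Z$ that collapses each connected component of each level set of $f$ to a point. It carries the function $[z]\mapsto f(z)$.
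\end{definition}

A function preserving map sends each component of a level set into a component of a level set. It therefore induces a function preserving map of Reeb spaces.

\begin{definition}[Smoothing~\cite{dSMP,WMSW}]
The \emph{$\eps$-smoothing} $S_\eps G$ of a Reeb space $(G,f)$ is the Reeb space of the function $(p,a)\mapsto f(p)+a$ on $G\times I_\eps$. Its points are written $[p,a]$.
\end{definition}

A function preserving map $\phi:G\to S_\eps H$ induces a map $S_\eps[\phi]:S_\eps G\to S_{2\eps}H$, given by\footnote{This is the usual map $S_\eps G\to S_\eps S_\eps H\to S_{2\eps}H$, whose second arrow is $[[q,b],a]\mapsto[q,a+b]$. That arrow exists for arbitrary spaces, because the product of a quotient map with the identity of $I_\eps$ is a quotient map, and the level sets of a Reeb space are totally disconnected.}
\begin{equation}\label{eq:shift}
S_\eps[\phi]([p,a])=[q,a+b]\qquad\text{whenever }\phi(p)=[q,b].
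\end{equation}

\begin{definition}[Interleaving distance~\cite{dSMP,WMSW}]
Function preserving maps $\phi:G\to S_\eps H$ and $\psi:H\to S_\eps G$ form an \emph{$\eps$-interleaving} if
\begin{equation}\label{eq:inter}
S_\eps[\psi](\phi(p))=[p,0]\quad\text{and}\quad S_\eps[\phi](\psi(q))=[q,0]
\qquad(p\in G,\ q\in H).
\end{equation}
The distance $d_I(G,H)$ is the infimum of the $\eps>0$ for which such a pair exists.
\end{definition}

In~\cite{WMSW} this definition is drawn as a commutative diagram. Besides~\eqref{eq:inter}, the diagram asks that $S_\eps[\phi]([p,0])$ be the image of $\phi(p)$ in $S_{2\eps}H$, and likewise for $\psi$. This always holds, being the case $a=0$ of~\eqref{eq:shift}. Note also that $d_I$ depends only on isomorphism classes.

We recall classical stability with its standard proof; the same maps appear in the proof of~\cite[Theorem~26]{WMSW}.

\begin{theorem}[{Classical stability, \cite[Theorem~4.4]{dSMP} for $d=1$}]\label{thm:classical}
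If $f,g:Z\to\R^d$ are continuous, then $d_I(R(Z,f),R(Z,g))\le\|f-g\|_\infty$.
\end{theorem}

\begin{proof}
Let $\eps>\|f-g\|_\infty$. The map $z\mapsto([z]_g,f(z)-g(z))$ from $(Z,f)$ to $R(Z,g)\times I_\eps$ is function preserving, so it induces $\phi:R(Z,f)\to S_\eps R(Z,g)$. Exchanging $f$ and $g$ gives $\psi$. By~\eqref{eq:shift},
\[
S_\eps[\psi](\phi([z]_f))=\bigl[[z]_f,\ (f(z)-g(z))+(g(z)-f(z))\bigr]=\bigl[[z]_f,0\bigr].
\]
The other identity in~\eqref{eq:inter} is symmetric.
\end{proof}

\section{Background on Distances to Measures}

All measures are Borel. On a metric space, $W_2$ denotes the $2$-Wasserstein distance between probability measures.

\begin{definition}[Distance to a measure~\cite{CCM,BCOS}]
For a probability measure $\mu$ on a metric space $X$ and $m\in(0,1]$, set
\[
d_{\mu,m}(x)=\Bigl(\frac1m\int_0^m\delta_{\mu,\ell}(x)^2\,d\ell\Bigr)^{1/2},
\qquad
\delta_{\mu,\ell}(x)=\inf\{\rho>0:\mu(\bar B(x,\rho))>\ell\}.
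\]
\end{definition}

As in~\cite{WMSW}, we take this function to be finite, which is automatic for $m<1$.

\begin{theorem}[{\cite[Theorem~3.3 and Proposition~3.4]{BCOS}}]\label{thm:bcos}
For probability measures $\mu,\nu$ on a metric space and $m\in(0,1]$, the function $d_{\mu,m}$ is $1$-Lipschitz, and
$\|d_{\mu,m}-d_{\nu,m}\|_\infty\le W_2(\mu,\nu)/\sqrt m$.
\end{theorem}

\begin{definition}[Kernel distance~\cite{SGFSL,PWZ}]
Let $X$ be a topological space. A symmetric measurable function $K:X\times X\to\R$ is an \emph{integrally strictly positive definite kernel} if $\langle\sigma,\tau\rangle_K=\iint K\,d\sigma\,d\tau$ is an inner product on the finite signed measures. For probability measures $\mu,\nu$, put
\[
D_K(\mu,\nu)=\|\mu-\nu\|_K,\qquad D_{\mu,K}(x)=\|\mu-\delta_x\|_K,
\]
where $\delta_x$ is the Dirac measure at $x$.
\end{definition}

The triangle inequality for the norm $\|\cdot\|_K$ gives
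\begin{equation}\label{eq:kernel}
\|D_{\mu,K}-D_{\nu,K}\|_\infty\le D_K(\mu,\nu).
\end{equation}
It also gives $|D_{\mu,K}(x)-D_{\mu,K}(y)|^2\le K(x,x)+K(y,y)-2K(x,y)$, so $D_{\mu,K}$ is continuous whenever $K$ is.

\section{Stability of Reeb Spaces for Metric Measure Spaces}\label{sec:main}

We first move every local smoothing to the domain $X\times I_1$. We then read off its stability, and finally specialize to the two smoothing factors derived from a measure. Throughout, $X$ is a topological space and $f,g:X\to\R^d$ are continuous.

\begin{definition}[Local smoothing~\cite{WMSW}]
For a \emph{smoothing factor} $r:X\to[0,\infty)$, let
\[
X_r=\{(x,t)\in X\times\R^d:|t|\le r(x)\},\qquad f_r(x,t)=f(x)+t.
\]
The \emph{$r$-smoothed Reeb space} of $(X,f)$ is $R(X_r,f_r)$.
\end{definition}

In~\cite{WMSW} the factor is bounded and positive, and it is continuous by a standing convention. Under those hypotheses, the next lemma needs only the first paragraph of its proof. The second paragraph allows zeros, which $d_{\mu,m}$ has at atoms of mass at least $m$.

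\begin{lemma}[Rescaling]\label{lem:rescale}
Let $r:X\to[0,\infty)$ be continuous, and put $\hat f(x,u)=f(x)+r(x)u$ on $X\times I_1$. Then $R(X_r,f_r)$ is isomorphic to $R(X\times I_1,\hat f)$.
\end{lemma}

\begin{proof}
The map $h:X\times I_1\to X_r$, $h(x,u)=(x,r(x)u)$, is a continuous surjection with $f_r\circ h=\hat f$. If $r$ is positive, then $h$ has the continuous inverse $(x,t)\mapsto(x,t/r(x))$, and we are done.

If $r$ has zeros, we use a standard argument on closed maps with connected fibers (cf.~\cite[Section~6.1]{Eng}). Each fiber of $h$ is a point or a cube. The map $h$ is closed: it is the restriction of the projection $X_r\times I_1\to X_r$, which is closed since $I_1$ is compact, to the closed set $\{t=r(x)u\}\cong X\times I_1$. So $h^{-1}(C)$ is connected whenever $C$ is. Indeed, if $h^{-1}(C)$ split into two nonempty relatively closed sets, both would be unions of fibers, and their images would split $C$ in the same way. Hence the components of the level sets of $\hat f$ are exactly the preimages of those of $f_r$. Since a closed surjection is a quotient map, $h$ induces the required isomorphism.
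\end{proof}

\begin{lemma}[Stability of local smoothing]\label{lem:local}
If $r,s:X\to[0,\infty)$ are continuous, then
\begin{equation}\label{eq:main}
d_I\bigl(R(X_r,f_r),R(X_s,g_s)\bigr)\le\|f-g\|_\infty+\|r-s\|_\infty.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rescale}, we are comparing the Reeb spaces of $\hat f(x,u)=f(x)+r(x)u$ and $\hat g(x,u)=g(x)+s(x)u$ on the same domain $X\times I_1$. Since $|u|\le1$,
\[
|\hat f(x,u)-\hat g(x,u)|\le|f(x)-g(x)|+|r(x)-s(x)|.
\]
Apply Theorem~\ref{thm:classical}.
\end{proof}

The main theorems of~\cite{WMSW} follow at once.

\begin{theorem}[Stability for the distance to a measure]\label{thm:dtm}
Let $\mu,\nu$ be probability measures on a metric space $X$, let $m\in(0,1]$, and let $f,g:X\to\R^d$ be continuous. Then
\[
d_I\bigl(R(X_{d_{\mu,m}},f_{d_{\mu,m}}),R(X_{d_{\nu,m}},g_{d_{\nu,m}})\bigr)
\le\|f-g\|_\infty+\frac1{\sqrt m}W_2(\mu,\nu).
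\]
\end{theorem}

\begin{proof}
Take $r=d_{\mu,m}$ and $s=d_{\nu,m}$ in Lemma~\ref{lem:local}, and use Theorem~\ref{thm:bcos}.
\end{proof}

\begin{theorem}[Stability for the kernel distance]\label{thm:kernel}
Let $\mu,\nu$ be probability measures on a topological space $X$, let $K$ be an integrally strictly positive definite kernel, and let $f,g:X\to\R^d$ be continuous. Then
\[
d_I\bigl(R(X_{D_{\mu,K}},f_{D_{\mu,K}}),R(X_{D_{\nu,K}},g_{D_{\nu,K}})\bigr)
\le\|f-g\|_\infty+D_K(\mu,\nu).
\]
\end{theorem}

\begin{proof}
Take $r=D_{\mu,K}$ and $s=D_{\nu,K}$ in Lemma~\ref{lem:local}, and use~\eqref{eq:kernel}. If the continuity convention of~\cite{WMSW} is dropped, use Proposition~\ref{prop:any} in place of Lemma~\ref{lem:local}.
\end{proof}

\begin{example}
Equality can hold in Theorem~\ref{thm:dtm}. Let $X=[0,1]$, $m=1$, $\mu=\delta_0$, $\nu=\delta_1$, $f(x)=x$, and $g(x)=x-c$ with $c\ge0$. The rescaled functions are $x+xu$ and $x-c+(1-x)u$, with maxima $2$ and $1-c$. An $\eps$-smoothing raises the maximum by $\eps$, so an $\eps$-interleaving forces $\eps\ge c+1=\|f-g\|_\infty+W_2(\mu,\nu)$.
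\end{example}

\section{Conclusion and Discussion}

For a continuous factor, local smoothing amounts to choosing the function $f(x)+r(x)u$ on a fixed product space. Its stability is therefore an instance of classical stability. The interleaving distance entered the proof only through Theorem~\ref{thm:classical} and invariance under isomorphism. Thus the same bounds hold for any other distance with these two properties, such as the functional distortion distance~\cite{BGW} or the universal distance~\cite{BLM}, provided that $\hat f$ and $\hat g$ meet the regularity hypotheses of its stability theorem.

\appendix
\section{Proof for Discontinuous Smoothing Factors}\label{app}

This appendix is not needed under the conventions of~\cite{WMSW}. If $r$ is discontinuous, then so is the rescaling map, and so in general are the projections onto $I_{r(x)}$ used in~\cite{WMSW}. We borrow their idea of combining a nearest-point projection with a segment in a level set. However, we project onto the fixed cube $I_\eps$, so that the maps do not involve the factors at all.

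\begin{proposition}\label{prop:any}
Inequality~\eqref{eq:main} holds for arbitrary functions $r,s:X\to[0,\infty)$.
\end{proposition}

\begin{proof}
Let $G=R(X_r,f_r)$, $H=R(X_s,g_s)$, and $\eps>\|f-g\|_\infty+\|r-s\|_\infty$. Let $\pi:\R^d\to I_\eps$ clamp each coordinate to $[-\eps,\eps]$, so that $|w-\pi(w)|=\max(|w|-\eps,0)$. For $(x,t)\in X_r$, put $w=f(x)+t-g(x)$. Then $|w|\le s(x)+\eps$, and hence $|w-\pi(w)|\le s(x)$. Thus
\[
(x,t)\longmapsto\bigl([x,w-\pi(w)],\ \pi(w)\bigr)
\]
maps $X_r$ to $H\times I_\eps$. It is continuous because $f$, $g$, and $\pi$ are, and it is function preserving because $g(x)+w=f(x)+t$. It therefore induces $\phi:G\to S_\eps H$. Define $\psi$ symmetrically.

Both maps keep the coordinate $x$ and the function value. By~\eqref{eq:shift}, it follows that $S_\eps[\psi](\phi([x,t]))=[[x,t'],a]$ for some $(t',a)$ in the convex set
\[
\{(t',a)\in I_{r(x)}\times I_{2\eps}:t'+a=t\}.
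\]
This set also contains $(t,0)$, and $(t',a)\mapsto([x,t'],a)$ maps it continuously into a single level set of $G\times I_{2\eps}$. Hence $[[x,t'],a]=[[x,t],0]$. This is the first identity in~\eqref{eq:inter}, and the second is symmetric.
\end{proof}

\end{document}
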